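# Two complete generators for the algebraic vector fields on a real semisimple matrix group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Chen proved that the Lie algebra of algebraic vector fields on a connected real semisimple matrix group is generated by three complete vector fields. We give a short proof in which one bracket identity, for multiples of a single vector field, replaces their case analysis of weights. The proof also gives two explicit complete generators, which is the minimum possible number.

## 1. Introduction

Let $G\subseteq \mathrm{GL}_n(\mathbb R)$ be a connected closed subgroup whose Lie algebra $\mathfrak g$ is semisimple. A vector field on $G$, viewed as a map $G\to M_n(\mathbb R)$, is *algebraic* if its entries are polynomials in the entries of $x\in G$. It is *complete* if its flow exists for all real times. Let $\mathfrak X$ be the real Lie algebra of algebraic vector fields on $G$.

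**Theorem.** *The Lie algebra $\mathfrak X$ is generated by two complete algebraic vector fields. With $Z,H,E\in\mathfrak g$ chosen as in Section 2, one can take*

$$
W_1(x)=xH-Hx,\qquad W_2(x)=xE+2Ex+(1+\operatorname{tr}x)^{n+2}\,xZ .
$$

Adjoining any complete algebraic field gives the main theorem of [1], with the same hypotheses. If $G$ is nontrivial, one generator cannot suffice, since $\dim\mathfrak X>1$.

### Previous results

Jiang and Chen [1] proved the theorem with three generators. In [2] they treated the real and complex cases together, with essentially the same proof in the real case. The core of both papers is a degree-growth theorem: left-invariant fields with linear coefficients generate those with coefficients of every higher degree. Its proof uses a Chevalley basis, weight decompositions and $\mathfrak{sl}_2$-theory, in four propositions with several subcases.

In [3] the same authors extended the degree-growth theorem and obtained two generators on compact homogeneous spaces, in particular on compact $G$. There completeness is automatic, and the second generator involves a vector field in general position.

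Bouaziz [4] proved that the vector fields on any smooth complex affine variety form a finitely generated Lie algebra. His paper has an appendix with a short proof, credited there to ChatGPT 6. That theorem does not give complete generators or a uniform bound on their number. For $\mathbb C^n$ with $n\ge 2$, Andrist [5] found three complete generators, and Beldiev and Pogudin [6] found two.

### What is new

1. **A proof without the degree-growth theorem.** The translates of $(1+\operatorname{tr}x)^{n+2}$ span all polynomials of degree at most $n+2$ on $G$, by an orthogonal projection. From that degree on, one identity raises the degree, with no exceptional cases. We use only the textbook facts stated in Section 2, and no result of [1]–[6].
2. **Two generators for every $G$.** To my knowledge, three was the best known bound for noncompact $G$. The generators are given by one formula for all groups.

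### Borrowed ideas

Three ideas come from [1]: multiplying a left-invariant field in a compact direction by the trace, moving the coefficient with right-invariant fields, and the ideal argument in Step 4. Separating eigenvectors as in Step 1 is Kuranishi's method [9], also used in [1] and [3]. Step 2 is the usual projection argument for a reproducing kernel.

Identities like (3) below are standard in Andersén–Lempert theory; see Kaliman and Kutzschebauch [7]. I claim no novelty for that identity or, in view of [4], for finite generation as such.

## 2. Notation and the choice of $Z$, $H$, $E$

We assume $\mathfrak g\ne0$, since otherwise there is nothing to prove. As $G$ is connected, it is generated by $\exp\mathfrak g$.

Let $A_m$ be the space of functions on $G$ given by polynomials of degree at most $m$ in the matrix entries, and let $A=\bigcup_m A_m$. For $X\in\mathfrak g$ put $L_X(x)=xX$ and $R_X(x)=Xx$. As derivations, these fields preserve each $A_m$. They satisfy

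$$
[L_X,L_Y]=L_{[X,Y]},\qquad [R_X,R_Y]=-R_{[X,Y]},\qquad [L_X,R_Y]=0. \tag{1}
$$

Since $\mathfrak g=[\mathfrak g,\mathfrak g]$ consists of traceless matrices, $G\subseteq\mathrm{SL}_n(\mathbb R)$. Hence $G$ is closed in $M_n(\mathbb R)$, and by Cramer's rule the entries of $x^{-1}$ lie in $A_{n-1}$. For $V\in\mathfrak X$, the map $x\mapsto x^{-1}V(x)\in\mathfrak g$ is therefore polynomial. Expanding it in a basis of $\mathfrak g$ gives

$$
\mathfrak X=\operatorname{span}\{pL_X : p\in A,\ X\in\mathfrak g\}. \tag{2}
$$

### Choice of $Z$

We use the following classical fact (compare Mostow [10]).

> After a change of basis of $\mathbb R^n$, every simple ideal of $\mathfrak g$ is closed under transposition.

Here is the usual derivation. Choose a Cartan decomposition of each simple ideal, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be their sum. Then $\mathfrak k\oplus i\mathfrak p$ is a compact semisimple Lie algebra [8, §VI.2]. By Weyl's theorem [8, Theorem 4.69], every connected Lie group with this Lie algebra is compact. So there is a Hermitian inner product on $\mathbb C^n$ for which $\mathfrak k\oplus i\mathfrak p$ is skew-Hermitian. In a basis of $\mathbb R^n$ that is orthonormal for its real part, $\mathfrak k$ is skew-symmetric and $\mathfrak p$ is symmetric.

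Fix such a basis. This does not affect $A_m$, $\mathfrak X$ or the trace. Since $\exp\mathfrak g$ generates $G$, we now have $G^{\mathsf T}=G$.

Each simple ideal contains a nonzero skew-symmetric matrix. Otherwise it would consist of symmetric matrices, and it would be abelian because their commutators are skew-symmetric. Choose one such matrix in each simple ideal, and let $Z$ be their sum. Then $Z^{\mathsf T}=-Z$. Every ideal of $\mathfrak g$ is a sum of simple ideals, so $Z$ lies in no proper ideal.

### Choice of $H$ and $E$

The centralizer in $\mathfrak g$ of a maximal abelian subspace of $\mathfrak k$ is a Cartan subalgebra [8, Proposition 6.60]. So $Z$ lies in a Cartan subalgebra $\mathfrak h$ of $\mathfrak g$. Let

$$
\mathfrak g_{\mathbb C}=\mathfrak h_{\mathbb C}\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_\alpha
$$

be the root decomposition. We need only its basic properties [8, §II.4].

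> The root spaces are one-dimensional, and $\Delta=-\Delta$. For any choice of nonzero $E_\alpha\in\mathfrak g_\alpha$, the elements $h_\alpha=[E_\alpha,E_{-\alpha}]$ span $\mathfrak h_{\mathbb C}$ and satisfy $\alpha(h_\alpha)\neq0$. In particular, the $E_\alpha$ generate $\mathfrak g_{\mathbb C}$.

A real vector space is not a finite union of proper subspaces. We can therefore choose $H\in\mathfrak h$ such that the numbers $\alpha(H)$, $\alpha\in\Delta$, are nonzero and pairwise distinct. For the same reason we can choose $E'\in\mathfrak g$ with all root components nonzero. Put $E=[H,E']\in\mathfrak g$. Then

$$
E=\sum_{\alpha\in\Delta}E_\alpha,\qquad 0\ne E_\alpha\in\mathfrak g_\alpha .
$$

## 3. Proof of the theorem

Put $d=n+2$, $f(x)=(1+\operatorname{tr}x)^d$ and $D=L_Z$, so that

$$
W_1=L_H-R_H,\qquad W_2=L_E+2R_E+fD .
$$

Give $M_n(\mathbb R)$ the inner product $\langle x,y\rangle=\operatorname{tr}(x^{\mathsf T}y)$.

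### Completeness

The flow of $W_1$ is $x\mapsto e^{-tH}xe^{tH}$, which exists for all $t$.

Since $x^{\mathsf T}x$ is symmetric and $Z$ is skew-symmetric, $\langle x,xZ\rangle=0$. Along an integral curve of $W_2$ we thus have

$$
\Big|\frac{d}{dt}\|x\|^2\Big|=2\,\big|\langle x,\,xE+2Ex\rangle\big|\le 6\,\|E\|\,\|x\|^2 .
$$

So the curve is bounded on bounded time intervals. As $G$ is closed in $M_n(\mathbb R)$, the curve stays in a compact subset of $G$ on each such interval. Hence $W_2$ is complete.

### Generation

Let $\mathcal L\subseteq\mathfrak X$ be the Lie algebra generated by $W_1$ and $W_2$. We show in four steps that $\mathcal L=\mathfrak X$.

**Step 1. $\mathcal L$ contains $fD$, and contains $L_X$ and $R_X$ for every $X\in\mathfrak g$.**

Extend $X\mapsto L_X$ and $X\mapsto R_X$ complex-linearly, and put $V_\alpha=L_{E_\alpha}+2R_{E_\alpha}$. We have $W_1f=0$ because the trace is invariant under conjugation, and $[W_1,D]=L_{[H,Z]}=0$. Together with (1), this gives

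$$
[W_1,fD]=0,\qquad [W_1,V_\alpha]=\alpha(H)V_\alpha .
$$

Thus $W_2=fD+\sum_\alpha V_\alpha$ is a sum of eigenvectors of $\operatorname{ad}W_1$ with distinct eigenvalues. By Lagrange interpolation, each summand is a polynomial in $\operatorname{ad}W_1$ applied to $W_2$. So each lies in $\mathcal L_{\mathbb C}=\mathcal L\oplus i\mathcal L$.

By (1) again,

$$
\big[[V_\alpha,V_{-\alpha}],V_\alpha\big]
=[L_{h_\alpha}-4R_{h_\alpha},\,V_\alpha]
=\alpha(h_\alpha)\,(L_{E_\alpha}+8R_{E_\alpha}).
$$

Hence $\mathcal L_{\mathbb C}$ contains both $L_{E_\alpha}+2R_{E_\alpha}$ and $L_{E_\alpha}+8R_{E_\alpha}$, and so it contains $L_{E_\alpha}$ and $R_{E_\alpha}$. The claim follows because the $E_\alpha$ generate $\mathfrak g_{\mathbb C}$ and every real field in $\mathcal L_{\mathbb C}$ lies in $\mathcal L$.

**Step 2. $A_dD\subseteq\mathcal L$.**

The subspace $M=\{p\in A_d: pD\in\mathcal L\}$ contains $f$. It is invariant under each $R_X$, because $[R_X,pD]=(R_Xp)D$. Since $A_d$ is finite-dimensional, $M$ is also invariant under the exponential of $R_X|_{A_d}$, which is the operator $p(x)\mapsto p(e^Xx)$. So $M$ is invariant under all left translations. As $G^{\mathsf T}=G$, it contains, for every $g\in G$, the function

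$$
x\longmapsto f(g^{\mathsf T}x)=(1+\langle g,x\rangle)^d=\langle v(g),v(x)\rangle .
$$

Here $v(x)=(1,x)^{\otimes d}$ lies in the Euclidean space $(\mathbb R\oplus M_n(\mathbb R))^{\otimes d}$.

Every monomial of degree at most $d$ is a coordinate of $v(x)$. So any $p\in A_d$ has the form $p(x)=\langle w,v(x)\rangle$ for some tensor $w$. Replacing $w$ by its orthogonal projection onto the span of $v(G)$ does not change $p$ on $G$. We may therefore take $w=\sum_i c_i\,v(g_i)$ with $c_i\in\mathbb R$ and $g_i\in G$, and then $p\in M$.

**Step 3. $AD\subseteq\mathcal L$.**

From $[pD,qD]=(p\,Dq-q\,Dp)D$ and the Leibniz rule we get, for all $a,p,q\in A$,

$$
[pD,\;aqD]-[apD,\;qD]=2\,(Da)\,pq\,D. \tag{3}
$$

Choose an entry $Z_{rs}\neq0$. For $j=1,\dots,n$ put

$$
a_j=x_{js}\in A_1,\qquad b_j=(x^{-1})_{rj}/Z_{rs}\in A_{n-1}.
$$

Since $Da_j=(xZ)_{js}$, we have $\sum_j b_j\,Da_j=(x^{-1}xZ)_{rs}/Z_{rs}=1$. Apply (3) with $a=a_j$ and $p=b_ju$, and sum over $j$. For all $u,q\in A$ this gives

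$$
2\,uq\,D=\sum_{j=1}^n\Big([\,b_ju\,D,\;a_jq\,D\,]-[\,a_jb_ju\,D,\;q\,D\,]\Big). \tag{4}
$$

Suppose that $A_mD\subseteq\mathcal L$ for some $m\ge n+2$. Write a monomial of degree $m+1$ as $uq$, with $u\in A_2$ and $q\in A_{m-1}$. Then $q$ and $a_jq$ lie in $A_m$, while $b_ju$ and $a_jb_ju$ lie in $A_{n+2}\subseteq A_m$. So the right side of (4) lies in $\mathcal L$, and hence $A_{m+1}D\subseteq\mathcal L$. Step 2 starts the induction at $m=n+2$.

**Step 4. $\mathcal L=\mathfrak X$.**

Consider the subspace $\mathfrak i=\{X\in\mathfrak g: AL_X\subseteq\mathcal L\}$. For $X\in\mathfrak i$, $Y\in\mathfrak g$ and $p\in A$, Step 1 gives

$$
pL_{[Y,X]}=[L_Y,\,pL_X]-(L_Yp)L_X\in\mathcal L .
$$

So $\mathfrak i$ is an ideal. It contains $Z$ by Step 3, and $Z$ lies in no proper ideal. Hence $\mathfrak i=\mathfrak g$, and $\mathcal L=\mathfrak X$ by (2). $\qquad\blacksquare$

## 4. Remarks

**An example.** For $G=\mathrm{SL}_2(\mathbb R)$ one can take

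$$
Z=H=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

The two generators are $xZ-Zx$ and $xE+2Ex+(1+\operatorname{tr}x)^4xZ$.

**Comparison with the earlier proof.** The generators in [1] have degree at most two, whereas $W_2$ has degree at most $n+3$. The main theorem of [1] places no restriction on degrees, and this freedom is what shortens the proof. Step 2 replaces the three lemmas on enveloping algebras and trace forms in [1, §2], and Step 3 replaces all of [1, §3]. We neither use nor reprove the auxiliary degree-by-degree statement of that section. Completeness in complex time, treated in [2], is a separate question that we do not address.
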